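\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\def\CZ{\mathrm{CZ}}
\def\supp{\mathrm{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{The existence of regular distance magic graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairs $(n,r)$ for which there is an $r$-regular distance magic graph of order $n$ were determined in 2006 for even $n$. For odd $n$, complete answers were known for $r\leqslant 14$ and for $r=n-3$. We settle all the remaining cases: if $n$ is odd and $r\geqslant 16$, such a graph exists if and only if $r$ is even and either $r\leqslant n-5$, or $r=n-3$ and $n\equiv 3\pmod 6$. This also completes the existence problem for fair incomplete tournaments. The graphs are assembled from sets of small zero-sum blocks.
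\end{abstract}

\keywords{Distance magic graph; fair incomplete tournament; zero-sum block}
\subjclass[2020]{05C78, 05B30}

\maketitle

\section{Introduction}

Distance magic graphs are analogues of magic squares in which neighborhoods play the role of lines. Much of the interest in the regular ones comes from the scheduling of tournaments (see \cite{AFK,FKK,MRS}). Unless otherwise stated, our graphs are finite and simple, and they need not be connected.

\begin{defi}
A graph $G$ of order $n$ is \emph{distance magic} if there is a bijection $f\colon V(G)\to\{1,\ldots,n\}$ such that the sum of $f(u)$ over the neighbors $u$ of a vertex $v$ does not depend on $v$.
\end{defi}

\begin{defi}
Consider $n$ teams with strengths $1,\ldots,n$. A \emph{fair incomplete tournament} with $g$ games per team is a schedule such that
\begin{itemize}
\item[(a)] every team meets $g$ other teams, once each;
\item[(b)] the total strength of the opponents that a team does not meet is the same for all teams.
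\end{itemize}
\end{defi}

Thus a schedule is fair precisely when the games that are not played form an $(n-1-g)$-regular graph on which the strengths are a distance magic labeling. The following question goes back to Fron\v{c}ek, Kov\'a\v{r} and Kov\'a\v{r}ov\'a \cite{FKK}.

\begin{prob}\label{problem}
For which positive integers $n,r$ is there an $r$-regular distance magic graph of order $n$?
\end{prob}

They answered it for even $n$: the graph exists if and only if $r$ is even, $2\leqslant r\leqslant n-2$, and at least one of $n,r$ is divisible by $4$. For odd $n$ the degree must be even, and progress has mostly been made one degree at a time.

\begin{thm}\label{known}
Let $n\geqslant 5$ be odd.
\begin{itemize}
\item[(1)] There is an $(n-3)$-regular distance magic graph of order $n$ if and only if $n\equiv 3\pmod 6$.
\item[(2)] There is a $4$-regular distance magic graph of order $n$ if and only if $n\geqslant 17$.
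\item[(3)] If $r\in\{6,8,10,12,14\}$ and $n\geqslant 21$, there is an $r$-regular distance magic graph of order $n$.
\end{itemize}
\end{thm}

Item (1) is due to Kov\'a\v{r} and Silber \cite{KS}, and item (2) is in \cite{KFK}. Item (3) is part of the results of \cite{KSKK} for $r\leqslant 12$ and of \cite{KK} for $r=14$; these two papers also decide all the smaller odd orders. Infinite families of larger degree were found by Fron\v{c}ek \cite{F}, under a divisibility condition on $n$ or for $r$ small compared with $n$. Zero-sum partitions have recently been applied to the related problem with labels in a finite abelian group \cite{BC}.

To our knowledge, Problem \ref{problem} was open in general for odd $n$ and $16\leqslant r\leqslant n-5$. In Section \ref{mainproof} we prove the following.

\begin{thm}\label{main}
Let $n$ be odd and $r\geqslant 16$. There is an $r$-regular distance magic graph of order $n$ if and only if $r$ is even and either $r\leqslant n-5$, or $r=n-3$ and $n\equiv 3\pmod 6$.
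\end{thm}

Together with the papers quoted above, this solves Problem \ref{problem}. From order $21$ on, the answer takes the following form.

\begin{cor}\label{cor}
Let $n\geqslant 21$ be odd.
\begin{itemize}
\item[(1)] For $r\geqslant 1$, there is an $r$-regular distance magic graph of order $n$ if and only if $r\in\{4,6,\ldots,n-5\}$, or $r=n-3$ and $n\equiv 3\pmod 6$.
\item[(2)] For $g\leqslant n-2$, there is a fair incomplete tournament of $n$ teams with $g$ games per team if and only if $g\in\{4,6,\ldots,n-5\}$, or $g=2$ and $n\equiv 3\pmod 6$.
\end{itemize}
\end{cor}

We will center the labels at $0$ and construct the complements of the required graphs. The \emph{closed neighborhood} $N[v]$ of a vertex $v$ consists of $v$ and its neighbors.

\begin{defi}
A graph whose vertices are distinct integers is \emph{closed zero-sum} if the elements of $N[v]$ add up to $0$ for every vertex $v$. For $n=2h+1$, a $\CZ(n;s)$ is a closed zero-sum graph with vertex set $\{-h,\ldots,h\}$ in which $|N[v]|=s$ for every $v$.
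\end{defi}

\begin{thm}\label{CZmain}
Let $r\geqslant 16$ be even and $s\geqslant 5$ be odd. Then there is a $\CZ(r+s;s)$.
\end{thm}

Our approach adapts the one used by Pellegrini and Traetta \cite{PT} for integer Heffter arrays. They first build a set of zero-sum blocks with disjoint supports. In that set, blocks with a side of length $3$ take care of the odd parameters, and flexible blocks of even size use up the remaining integers. Only afterwards are the blocks placed in an array. Here the odd blocks are small graphs built on zero-sum triples, and the even blocks are copies of $K_{2,2}$ between two pairs of opposite integers. The use of pairs of labels with constant sum is classical for distance magic graphs of even order \cite{FKK,MRS}.

The blocks are described in Section \ref{prel}. Theorem \ref{CZmain} is proved in Section \ref{CZproof}, without appeal to earlier existence results or to computer searches.

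\section{Preliminary constructions}\label{prel}

We write $[a,b]$ for the set of integers $x$ with $a\leqslant x\leqslant b$. For a set $X$ of integers, let $-X=\{-x\mid x\in X\}$, $\pm X=X\cup -X$ and $\supp(X)=\{|x|\mid x\in X\}$. To \emph{join} two disjoint sets of vertices means to add all the edges between them.

A \emph{zero-sum triple} is a set of three nonzero integers with distinct absolute values and sum $0$. The following supply of triples comes from a well-known extended Skolem sequence (see \cite{AK}).

\begin{lem}\label{triples}
For every $j\geqslant 0$ there are $j$ zero-sum triples whose supports are pairwise disjoint subsets of $[1,3j+1]$.
\end{lem}

\begin{proof}
Set $a=\lceil j/2\rceil$, $b=\lfloor j/2\rfloor$ and $M=j+2a+b+1$. Take
$$\{2i-1,\; j+a+1-i,\; -(j+a+i)\}\quad\text{for } i\in[1,a],\qquad
\{2i,\; M-i,\; -(M+i)\}\quad\text{for } i\in[1,b].$$
The first entries cover $[1,j]$. In absolute value, the other entries cover $[j+1,j+2a]$ in the first family and $[j+2a+1,3j+1]\setminus\{M\}$ in the second.
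\end{proof}

We now define four kinds of blocks. In each of them $T,T_i,P,Q$ are zero-sum triples, $Z,Y^+,Y^-$ are possibly empty sets of positive integers, and the sets involved have pairwise disjoint supports.

\begin{itemize}
\item The block $A(Z)$ has vertex set $\{0\}\cup\pm Z$. It is the union of the triangles on $\{0,z,-z\}$ for $z\in Z$.

\item The block $B(T;Y^+,Y^-)$, where $|Y^+|=|Y^-|$, has vertex set $\pm T\cup\pm Y^+\cup\pm Y^-$. Place a triangle on $T$ and one on $-T$, and make $y$ adjacent to $-y$ for each $y\in Y^+\cup Y^-$. Then join $T$ to $\pm Y^+$ and $-T$ to $\pm Y^-$.

\item The block $S(P,Q)$ has vertex set $\{0\}\cup\pm P\cup\pm Q$. Place a triangle on $P$ and one on $-P$, and make $q$ adjacent to $-q$ for each $q\in Q$. Then join $\{0\}\cup Q$ to $P$ and $\{0\}\cup -Q$ to $-P$.

\item The block $R(T_1,\ldots,T_m)$, where $m\geqslant 2$, has vertex set $\pm T_1\cup\ldots\cup\pm T_m$. Make every vertex adjacent to its negative, and join $T_i$ to $-T_{i+1}$ for each $i$, with indices modulo $m$.
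\end{itemize}

\begin{lem}\label{blocks}
These blocks are closed zero-sum, and $|N[v]|$ equals
\begin{itemize}
\item[(1)] $2|Z|+1$ for $v=0$ and $3$ otherwise, in $A(Z)$;
\item[(2)] $2|Y^+|+3$ for $v\in\pm T$ and $5$ otherwise, in $B(T;Y^+,Y^-)$;
\item[(3)] $5$ for $v\in\pm Q$ and $7$ otherwise, in $S(P,Q)$;
\item[(4)] $5$ for every $v$, in $R(T_1,\ldots,T_m)$.
\end{itemize}
\end{lem}

\begin{proof}
The sizes are read off from the definitions. Every closed neighborhood is a disjoint union of zero-sum triples, pairs $\{x,-x\}$ and possibly $\{0\}$.
\end{proof}

A union of blocks is again closed zero-sum, provided that no nonzero vertex lies in two of them. The even blocks serve to make such a union regular.

Let $H$ be a graph on $[-h,h]$. We call two distinct integers $x,y\in[1,h]$ \emph{remote} in $H$ if $H$ has no edge between $\{x,-x\}$ and $\{y,-y\}$.

\begin{lem}\label{fill}
Let $H$ be a closed zero-sum graph on $[-h,h]$. Let $\Gamma$ be a graph on $[1,h]$ in which adjacent vertices are remote in $H$. Define $H+\Gamma$ from $H$ by joining $\{x,-x\}$ to $\{y,-y\}$ for each edge $xy$ of $\Gamma$. Then $H+\Gamma$ is closed zero-sum. The set $N[0]$ is unchanged, and $|N[x]|$ and $|N[-x]|$ both increase by $2\deg_\Gamma(x)$.
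\end{lem}

\begin{proof}
For every neighbor $y$ of $x$ in $\Gamma$, each of $x$ and $-x$ acquires the two new neighbors $y$ and $-y$.
\end{proof}

Thanks to the next lemma, which is a standard switching argument, it will be enough to count the edges of $\Gamma$.

\begin{lem}\label{balance}
Consider a loopless multigraph with edge multiplicities at most $\mu$, whose vertex set is partitioned into classes. There is a loopless multigraph on the same vertices, with multiplicities at most $\mu$, such that
\begin{itemize}
\item[(a)] the number of edges inside each class, and between any two classes, is unchanged;
\item[(b)] the degrees of two vertices in the same class differ by at most $1$.
\end{itemize}
\end{lem}

\begin{proof}
Among the loopless multigraphs with multiplicities at most $\mu$ that satisfy (a), choose one minimizing the sum of the squares of the degrees. Suppose that $u,v$ lie in the same class and $\deg(u)\geqslant\deg(v)+2$. Then some $w\notin\{u,v\}$ has more edges to $u$ than to $v$. Replacing an edge $uw$ with an edge $vw$ preserves (a) and the bound $\mu$, but decreases the sum of squares.
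\end{proof}

\begin{lem}\label{gamma}
Let $k\geqslant 2$, $j\geqslant 1$ and $C,D\geqslant 0$ be integers such that $C+D=jk$ and $D$ is even. Write $D=d_1+\ldots+d_j$, where the integers $d_i$ differ pairwise by at most $1$. Let $U_1,\ldots,U_j,Y,Z$ be disjoint sets with $|U_i|=3$, $|Y|=2C$ and $|Z|=k+1$. Then there is a graph $\Gamma$ on their union such that
\begin{itemize}
\item[(a)] the vertices of $U_i$, $Y$ and $Z$ have degree $d_i$, $k-1$ and $k$, respectively;
\item[(b)] for every $i$, no edge lies inside $U_i$ or between $U_i$ and $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $0\leqslant d_i\leqslant k$. We prescribe the number of edges inside and between the classes $U_1,\ldots,U_j,Y,Z$.

First we choose the number $e_{il}\in[0,9]$ of edges between $U_i$ and $U_l$, and the number $f_i\in[0,3k]$ of edges between $U_i$ and $Z$, in such a way that
\begin{equation}\label{Ui}
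f_i+\sum_{l\neq i}e_{il}=3d_i\quad\text{for all } i.
\end{equation}
Set $F=f_1+\ldots+f_j$.

Suppose that $d_i\leqslant 3(j-1)$ for all $i$. Then $D/2\leqslant 3\binom j2$, so there is a loopless multigraph on $[1,j]$ with $D/2$ edges and multiplicities at most $3$. By Lemma \ref{balance}, applied with a single class, we may assume after renumbering that its degrees are $d_1,\ldots,d_j$. Let $e_{il}$ be three times the multiplicity of the edge $il$, and let $f_i=0$. In this case $F=0$.

Otherwise $d_i\geqslant 3(j-1)$ for all $i$, and we take $e_{il}=9$ and $f_i=3d_i-9(j-1)$. In this case $F=3D-9j(j-1)$ is even, and
$$F\leqslant 3jk-9j(j-1)=3j(k+3-3j)\leqslant \frac{(k+3)^2}{4}.$$

Next, let the number of edges between $Y$ and $Z$ be the even integer
$$E=\max\{0,\,2C(k-2C)\}.$$
Then $E\leqslant |Y||Z|$ and $E\leqslant k^2/4$. We claim that
\begin{equation}\label{room}
E+F\leqslant k(k+1).
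\end{equation}
For $k\geqslant 3$ this follows from $k^2+(k+3)^2\leqslant 4k(k+1)$. For $k=2$ we have $E=0$. Moreover, the second case above then forces $j=1$, so $F\leqslant 6$. This proves the claim.

Finally, let the numbers of edges inside $Y$ and inside $Z$ be
$$e_Y=\frac{2C(k-1)-E}{2}=C\cdot\min\{k-1,\,2C-1\}
\quad\text{and}\quad e_Z=\frac{k(k+1)-E-F}{2}.$$
Both are integers. We have $0\leqslant e_Y\leqslant\binom{2C}{2}$, and $0\leqslant e_Z\leqslant\binom{k+1}{2}$ by \eqref{room}.

Hence there is a simple graph with these numbers of edges and no other edges, and it satisfies (b). By \eqref{Ui} and the choice of $e_Y,e_Z$, the average degree in each nonempty class is the integer required in (a). Lemma \ref{balance} with $\mu=1$ now gives $\Gamma$.
\end{proof}

\section{The proof of Theorem \ref{CZmain}}\label{CZproof}

Throughout this section $n=r+s=2h+1$. One construction covers all but two of the pairs with $s\geqslant 7$ and $r\geqslant 18$. The values $r=16$ and $s=5$ are treated separately.

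\subsection{Case $s\geqslant 7$ and $r\geqslant 18$}

\begin{prop}\label{general}
Let $s\geqslant 7$ be odd. If there is an integer $j\geqslant 1$ such that
\begin{equation}\label{jcond}
6j\leqslant r\leqslant 2sj\quad\text{and}\quad r\equiv 2sj\pmod 8,
\end{equation}
then there is a $\CZ(r+s;s)$.
\end{prop}

\begin{proof}
Write $s=2k+3$, and set $D=(2sj-r)/4$ and $C=jk-D=(r-6j)/4$. By \eqref{jcond}, these are nonnegative integers and $D$ is even. Also,
$$h=3j+2C+(k+1).$$
Choose $d_1,\ldots,d_j$ as in Lemma \ref{gamma}. The integers $k-d_i$ are nonnegative and add up to $C$.

By Lemma \ref{triples}, there are zero-sum triples $T_1,\ldots,T_j$ with disjoint supports $U_1,\ldots,U_j\subset[1,h]$. Split the rest of $[1,h]$ arbitrarily into a set $Z$ of size $k+1$ and sets $Y_i^+,Y_i^-$ of size $k-d_i$, for $i\in[1,j]$. Let $Y$ be the union of all the $Y_i^+$ and $Y_i^-$, and define
$$H=A(Z)\cup\bigcup_{i=1}^{j}B(T_i;Y_i^+,Y_i^-).$$
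By Lemma \ref{blocks}, $H$ is a closed zero-sum graph on $[-h,h]$, and $|N[v]|$ equals
$$s\ \text{ for } v=0,\qquad s-2d_i\ \text{ on } \pm U_i,\qquad s-2(k-1)\ \text{ on } \pm Y,\qquad s-2k\ \text{ on } \pm Z.$$
If two elements of $[1,h]$ are not remote in $H$, then one lies in some $U_i$ and the other lies in $U_i\cup Y$. So Lemma \ref{fill} applies to the graph $\Gamma$ of Lemma \ref{gamma}, and $H+\Gamma$ is a $\CZ(r+s;s)$.
\end{proof}

\begin{ex}
Let $r=18$ and $s=13$, so that $n=31$, $k=5$, $j=1$, $C=3$ and $D=2$. Take $T_1=\{1,2,-3\}$, $Z=[4,9]$, $Y_1^+=[10,12]$ and $Y_1^-=[13,15]$. Let $\Gamma$ consist of
\begin{itemize}
\item the complete graph on $Z$ minus the edges $\{4,5\},\{6,7\},\{8,9\}$;
\item the complete graph on $[10,15]$ minus the edges $\{10,13\},\{11,14\},\{12,15\}$;
\item the edges $\{i,2i+2\}$ and $\{i,2i+3\}$ for $i\in[1,3]$.
\end{itemize}
Then $H+\Gamma$ is a $\CZ(31;13)$. For instance,
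$$N[1]=\{1,2,-3\}\cup\pm\{4,5,10,11,12\},\qquad N[4]=\{0\}\cup\pm\{1,4,6,7,8,9\}.$$
\end{ex}

\begin{prop}\label{large}
If $s\geqslant 7$ is odd and $r\geqslant 18$ is even, then there is a $\CZ(r+s;s)$.
\end{prop}

\begin{proof}
The integers $j$ with $2sj\equiv r\pmod 8$ form a residue class modulo $4$. Let $j$ be the least positive one with $2sj\geqslant r$. By Proposition \ref{general}, we are done if $r\geqslant 6j$.

This is clear for $j\leqslant 3$. If $j=4$, then $8$ divides $r$, so $r\geqslant 24$. If $j\geqslant 5$, minimality gives $2s(j-4)<r$. The two sides are congruent modulo $8$, so $r\geqslant 2s(j-4)+8$ and
$$r-6j\geqslant(2s-6)(j-4)-16.$$
The right-hand side is negative only for $j=5$ and $s\in\{7,9\}$. In that case $r<6j=30$ forces $(r,s)=(22,7)$ or $(26,9)$.

For these two pairs we have $h=14$ and $h=17$. By Lemma \ref{triples}, there are zero-sum triples $P,Q,T,T'$ with disjoint supports in $[1,h]$.

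If $(r,s)=(22,7)$, call the remaining elements $y_1,y_2$, and set
$$H=S(P,Q)\cup B(T;\{y_1\},\{y_2\})\cup B(T';\varnothing,\varnothing).$$
Then $|N[v]|$ is $7$ on $\{0\}\cup\pm P$, is $3$ on $\pm T'$, and is $5$ elsewhere. Let $\Gamma$ consist of the edge $y_1y_2$ and of perfect matchings from $\supp(T')$ to $\supp(Q)$ and to $\supp(T)$.

If $(r,s)=(26,9)$, call the remaining elements $z,y_1,y_2,y_3,y_4$, and set
$$H=S(P,Q)\cup A(\{z\})\cup B(T;\{y_1\},\{y_2\})\cup B(T';\{y_3\},\{y_4\}).$$
Then $|N[v]|$ is $9$ at $0$, is $7$ on $\pm P$, is $3$ at $\pm z$, and is $5$ elsewhere. Let $\Gamma$ consist of the three edges from $z$ to $\supp(P)$, the cycle $y_1y_2y_3y_4$, and a perfect matching between any two of $\supp(Q),\supp(T),\supp(T')$.

In both cases Lemma \ref{fill} shows that $H+\Gamma$ is a $\CZ(r+s;s)$.
\end{proof}

\subsection{Case $s\geqslant 7$ and $r=16$}

\begin{prop}\label{sixteen}
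There is a $\CZ(n;n-16)$ for every odd $n\geqslant 23$.
\end{prop}

\begin{proof}
We prove by induction that there is one in which every element of $[1,h]$ is remote from at least four others.

For $n=23$, Lemma \ref{triples} lets us partition $[1,11]$ into the supports of three zero-sum triples $P,Q,T$ and a pair $\{y_1,y_2\}$. Let
$$H=S(P,Q)\cup B(T;\{y_1\},\{y_2\}),$$
and let $\Gamma$ consist of the edge $y_1y_2$ and a perfect matching between $\supp(Q)$ and $\supp(T)$. By Lemmas \ref{blocks} and \ref{fill}, $H+\Gamma$ is a $\CZ(23;7)$. In this graph, an element of $\supp(P)\cup\supp(T)$ is remote from five others, and every other element of $[1,11]$ is remote from six.

Now let $K$ be such a graph of order $n=2h+1\geqslant 23$. Let $\Pi$ be the graph on $[1,h]$ whose edges are the remote pairs of $K$, so that $\Pi$ has minimum degree at least $4$.

We claim that $\Pi$ has a matching of size $4$. Otherwise, take a maximum matching and two vertices $u,v$ that it misses. At least eight edges go from $\{u,v\}$ to covered vertices, so at least three go to the ends of a single matching edge. That edge can be traded for two disjoint ones, a contradiction.

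Let $x_1y_1,\ldots,x_4y_4$ be a matching of $\Pi$, and let $X$ be the set of its eight vertices. Modify $K$ as follows:
\begin{itemize}
\item join $\{x_i,-x_i\}$ to $\{y_i,-y_i\}$ for each $i\in[1,4]$;
\item add two adjacent vertices $h+1$ and $-(h+1)$, and join them to $[-h,h]\setminus\pm X$.
\end{itemize}
Every old closed neighborhood gains exactly one pair of opposite integers. The closed neighborhood of each new vertex is $[-h-1,h+1]\setminus\pm X$. So we obtain a $\CZ(n+2;n-14)$.

Each element of $X$ loses one remote partner and gains $h+1$, while the other elements of $[1,h]$ keep their remote partners. Finally, $h+1$ is remote from the eight elements of $X$. This completes the induction.
\end{proof}

\subsection{Case $s=5$}

\begin{prop}\label{five}
There is a $\CZ(r+5;5)$ for every even $r\geqslant 18$ other than $26$.
\end{prop}

\begin{proof}
Take $m=0,2,4,6,3$ according as $r\equiv 0,2,4,6,8\pmod{10}$. Then $r=6m+10i$ for some $i\geqslant 0$, and $h=3m+5i+2$.

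By Lemma \ref{triples}, we can partition $[1,h]$ into the supports of $m+i$ zero-sum triples and $i+1$ pairs. If $m\neq 0$, use $m$ of the triples to form a block $R(T_1,\ldots,T_m)$. Use each of the other $i$ triples $T$, together with a pair $\{y,y'\}$, to form a block $B(T;\{y\},\{y'\})$. With the last pair $\{z,z'\}$, form the complete graph on $\{0,\pm z,\pm z'\}$. By Lemma \ref{blocks}, the union is a $\CZ(r+5;5)$.
\end{proof}

The two remaining orders need a further idea. We first leave out the vertex $0$, and then insert it into a $4$-cycle whose vertices add up to $0$.

\begin{prop}\label{sporadic}
There are a $\CZ(21;5)$ and a $\CZ(31;5)$.
\end{prop}

\begin{proof}
Let $t\in\{9,12\}$ and $W=\{1,3,4,6,7,10,\,t-7,\,t-4,\,t-1,\,t\}$. The zero-sum triples
$$\begin{array}{lll}
\{1,3,-4\}, & \{-3,\,4-t,\,t-1\}, & \{4,\,t-4,\,-t\},\\[2pt]
\{-1,-6,7\}, & \{6,\,t-7,\,1-t\}, & \{-7,\,7-t,\,t\}
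\end{array}$$
partition $\pm(W\setminus\{10\})$. Place a triangle on each of them. Then join $\{x,-x\}$ to $\{y,-y\}$ for each of the five pairs
$$\{x,y\}=\{1,10\},\ \{3,6\},\ \{4,7\},\ \{t-7,t-4\},\ \{t-1,t\}.$$
None of these pairs lies in the support of one of the triples, so no edge is repeated. At this stage, every vertex of $\pm(W\setminus\{10\})$ has a zero-sum closed neighborhood of size $5$. The vertices $10$ and $-10$ are adjacent only to $1$ and $-1$.

The graph contains all four edges between $\{3,7\}$ and $\{-4,-6\}$. Delete them and add the vertex $0$. Then join $\{3,7\}$ to $\{0,-10\}$ and $\{-4,-6\}$ to $\{0,10\}$. Since $-4-6=0-10$ and $3+7=0+10$, the closed neighborhoods of $3,7,-4,-6$ keep their sizes and their sums. The only other affected vertices have
$$N[0]=\{0,3,7,-4,-6\},\quad N[10]=\{10,1,-1,-4,-6\},\quad N[-10]=\{-10,1,-1,3,7\}.$$
So we have a closed zero-sum graph on $\{0\}\cup\pm W$ with $|N[v]|=5$ for all $v$.

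For $t=9$ we have $W=[1,10]$, and the graph is a $\CZ(21;5)$. For $t=12$ we have $W=[1,15]\setminus\{2,9,13,14,15\}$. Adding the block $B(\{2,13,-15\};\{9\},\{14\})$ gives a $\CZ(31;5)$.
\end{proof}

\begin{ex}
These are the neighbors of the vertices in the $\CZ(21;5)$ just constructed. The neighbors of $0$ are $3,7,-4,-6$.
$$\begin{array}{|r|l||r|l|}\hline
1 & 3,\,-4,\,10,\,-10 & -1 & -6,\,7,\,10,\,-10\\
2 & 6,\,-8,\,5,\,-5 & -2 & -7,\,9,\,5,\,-5\\
3 & 1,\,6,\,0,\,-10 & -3 & -5,\,8,\,6,\,-6\\
4 & 5,\,-9,\,7,\,-7 & -4 & 1,\,-7,\,0,\,10\\
5 & 4,\,-9,\,2,\,-2 & -5 & -3,\,8,\,2,\,-2\\
6 & 2,\,-8,\,3,\,-3 & -6 & -1,\,-3,\,0,\,10\\
7 & -1,\,4,\,0,\,-10 & -7 & -2,\,9,\,4,\,-4\\
8 & -3,\,-5,\,9,\,-9 & -8 & 2,\,6,\,9,\,-9\\
9 & -2,\,-7,\,8,\,-8 & -9 & 4,\,5,\,8,\,-8\\
10 & 1,\,-1,\,-4,\,-6 & -10 & 1,\,-1,\,3,\,7\\ \hline
\end{array}$$
\end{ex}

Propositions \ref{large}, \ref{sixteen}, \ref{five} and \ref{sporadic} together prove Theorem \ref{CZmain}.

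\section{The proof of Theorem \ref{main}}\label{mainproof}

It remains to pass to complements.

\begin{lem}\label{complement}
Let $n=2h+1$. If there is a $\CZ(n;n-r)$, then there is an $r$-regular distance magic graph of order $n$.
\end{lem}

\begin{proof}
Let $H$ be a $\CZ(n;n-r)$ and let $G$ be its complement. The neighbors of $v$ in $G$ are the $r$ elements of $[-h,h]$ outside the closed neighborhood of $v$ in $H$, so they add up to $0$. Label each vertex $v$ with $v+h+1\in[1,n]$. Then the labels of the neighbors of any vertex add up to $r(h+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A regular graph of odd order $n$ has even degree $r\leqslant n-1$. The complete graph $K_n$ is not distance magic for $n>1$, since distinct vertices miss distinct labels. The case $r=n-3$ is Theorem \ref{known}(1).

Finally, let $r$ be even with $16\leqslant r\leqslant n-5$. Then $s=n-r\geqslant 5$ is odd, and the graph exists by Theorem \ref{CZmain} and Lemma \ref{complement}.
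\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $v_0,v_1,v_2,v_3,v_4$ be consecutive vertices along a cycle of a $2$-regular distance magic graph. Comparing the sums at $v_1$ and $v_3$ gives $v_0=v_4$. So every component is a $4$-cycle, and the order is even. This excludes $r=2$. The other degrees are covered by Theorems \ref{known} and \ref{main}, which proves (1). Item (2) is item (1) with $r=n-1-g$.
\end{proof}

\section{Conclusions}

Problem \ref{problem} is now solved for all parameters. Even orders are covered by \cite{FKK}, odd orders with $r\leqslant 14$ by \cite{KFK,KSKK,KK} and the remark on $r=2$ above, and odd orders with $r\geqslant 16$ by Theorem \ref{main}. In particular, for odd $n\geqslant 21$ the only even degrees between $2$ and $n-1$ that can fail are $2$, $n-3$ and $n-1$.

Our constructions suggest two questions that we do not answer.
\begin{enumerate}
\item Many of our closed zero-sum graphs are disconnected. For which $n$ and $s$ is there a connected $\CZ(n;s)$? For a fair incomplete tournament, this asks that the games played form a connected graph.
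\item In a handicap tournament, the total strengths of the opponents met by the teams are required to be consecutive integers that increase with the strength of the team. Can suitable blocks, combined with Lemmas \ref{fill} and \ref{balance}, determine the regular handicap tournaments of odd order?
\end{enumerate}

\end{document}
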